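# Multichannel Sequential Detection Without $r$-Complete Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential detection of a signal that affects an unknown subset of channels with general non-i.i.d. observations. The generalized and mixture likelihood ratio tests are known to minimize asymptotically the first $r$ moments of the sample size when the normalized log-likelihood ratios converge $r$-completely. We replace this sufficient condition by necessary and sufficient ones. A criterion on the marginal distributions of the log-likelihood ratios decides whether the optimal performance has a prescribed first-order form. Whenever it does, a generalized likelihood ratio test with narrowing boundaries attains it. We also determine exactly when the two classical tests attain it. We then construct an explicit test that satisfies a non-asymptotic optimality inequality in every model with distinguishable hypotheses. It is asymptotically optimal as soon as halving the error levels leaves the optimal performance unchanged to first order. Some hypothesis is unavoidable: we give a model that obeys the strong law of large numbers and admits no asymptotically optimal test.

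## I. Introduction

A radar with many resolution cells, a network of environmental sensors and a monitor of computer traffic face the same question: does any of several data streams contain a signal? The affected streams are not known beforehand, and the observations within a stream are usually dependent. A decision is wanted as early as the prescribed error probabilities allow.

For dependent data the theory is asymptotic. Lai [2] proved that Wald's sequential probability ratio test minimizes the $r$th moment of the sample size to first order if the normalized log-likelihood ratio (LLR) converges $r$-quickly. Tartakovsky, Li and Yaralov [3] treated a signal in one unknown channel. Fellouris and Tartakovsky [1] allowed an arbitrary class of affected subsets. They proved optimality of the generalized and mixture sequential likelihood ratio tests (G-SLRT and M-SLRT) under $r$-complete convergence. Tartakovsky [4] developed the theory further for nonlinear normalizations and for multiple and parametric hypotheses; see also the survey [5]. For general dependent data, these theorems assume a law of large numbers with a summable rate, and they give sufficient conditions only.

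There are related results for power-one tests. Agrawal, Ram and Ramdas [6] pass from almost sure growth of the evidence to optimal expected stopping times for i.i.d. data. Ram and Ramdas [7] relate growth rates of e-processes to rates of stopping times, almost surely and in probability. To our knowledge, no exact condition has been given for moments in general dependent models.

We first find such conditions (Theorems 4.1–4.3). The Kullback–Leibler bounds are optimal and attained for all orders up to $r$ if and only if the LLRs obey the *weak* law and one truncated tail sum is small. Given the weak law, it suffices to examine the series that defines $r$-complete convergence on one side and at one level. Its $n$th partial sum may even diverge at any rate $o(\log^r n)$, and this rate is sharp. Our general criterion involves no law of large numbers. It covers, for instance, unit-root alternatives, where the normalized LLR has a random limit.

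We then ask whether all hypotheses can be dropped. Theorem 5.1 gives an explicit test which, at all error levels, is within a factor $1+\varepsilon$ of every competitor whose levels are smaller by a factor of order $\varepsilon$. The constant does not depend on the distributions of the data. Proposition 6.1 shows that some loss in the levels is unavoidable.

Section II states the problem and Section III gives lower bounds. Section IV contains the necessary and sufficient conditions, and Section V the test for arbitrary models. Examples follow in Section VI and concluding remarks in Section VII. The more technical proofs are in the Appendix.

## II. Problem Formulation

We use the setting of [1]. There are $K$ independent channels. The observations in channel $k$ have law $P_0^k$ (noise) or $P_1^k$ (signal). These laws are equivalent on every finite time interval, and $Z_t^k$ is their LLR at time $t$, with $Z_0^k=0$. Let $\mathcal F_t$ be generated by all observations up to time $t$.

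Let $\mathcal P$ be a class of $m\ge1$ nonempty subsets of channels, and put $\mathcal H=\{0\}\cup\mathcal P$. Under $P_0$ no channel is affected. Under $P_A$ exactly the channels in $A\in\mathcal P$ are affected. Write
$$Z_t^A=\sum_{k\in A}Z_t^k,\qquad \Lambda_t^A=e^{Z_t^A},\qquad \Lambda^0_t=1,\qquad \hat Z_t=\max_{A\in\mathcal P}Z_t^A .$$

A test $(\tau,d)$ consists of a stopping time $\tau\ge1$ and an $\mathcal F_\tau$-measurable decision $d\in\{0,1\}$, made on $\{\tau<\infty\}$. The class $\mathcal C_{\alpha,\beta}$ consists of the tests with $P_0(d=1)\le\alpha$ and $\max_AP_A(d=0)\le\beta$. For $i\in\mathcal H$ and real $r>0$, the optimal performance is
$$V_{i,r}=V_{i,r}(\alpha,\beta)=\inf_{(\tau,d)\in\mathcal C_{\alpha,\beta}}E_i[\tau^r].$$
Unless stated otherwise, limits are taken as $\alpha_{\max}=\max(\alpha,\beta)\to0$, with no relation between $\alpha$ and $\beta$. To treat all hypotheses at once, put
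$$Y_t^A=Z_t^A,\quad x_A=|\log\alpha|\quad(A\in\mathcal P),\qquad Y_t^0=-\hat Z_t,\quad x_0=|\log\beta| .$$

The G-SLRT stops when $\hat Z_t$ leaves $(-|\log\beta|,\,|\log\alpha|+\log m)$. Fix positive weights $p_A$ that sum to one, and put $c=\max_A|\log p_A|\ge\log m$. The M-SLRT stops when $\bar Z_t=\log\sum_Ap_A\Lambda_t^A$ leaves $(-|\log\beta|-c,\,|\log\alpha|)$. Both tests decide $d=1$ at the upper threshold and $d=0$ at the lower one. Both belong to $\mathcal C_{\alpha,\beta}$ [1, Lemmas 4.1 and 5.1].

The main result of [1] (Theorems IV.2 and V.1) is the following. Let $r$ be a positive integer. Suppose there are constants $I_0^k,I_1^k>0$ such that, for all $k$ and all $\varepsilon>0$,
$$\sum_{t\ge1} t^{r-1}\Big[P_1^k\big(|Z_t^k/t-I_1^k|>\varepsilon\big)+P_0^k\big(|Z_t^k/t+I_0^k|>\varepsilon\big)\Big]<\infty. \tag{1}$$
Put $I_A=\sum_{k\in A}I_1^k$ and $I_0=\min_A\sum_{k\in A}I_0^k$. Then, for $q=1,\dots,r$, both tests satisfy
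$$E_i[\tau^q]\sim(x_i/I_i)^q\sim V_{i,q}\qquad\text{for all } i\in\mathcal H. \tag{2}$$

We allow more general growth than $x/I_i$.

**Definition 1.** A *scale* is a family $(\Psi_i)_{i\in\mathcal H}$ of positive, nondecreasing, unbounded functions such that
$$\lim_{\delta\downarrow1}\limsup_{x\to\infty}\frac{\Psi_i(\delta x)}{\Psi_i(x)}=1\quad(i\in\mathcal H),\qquad \Psi_A(x)=O(\Psi_B(x))\quad(A,B\in\mathcal P). \tag{3}$$

The first requirement is the regularity condition used in [4]. It implies that $\Psi_i(x')\sim\Psi_i(x)$ when $x'\sim x$. It also implies that $\Psi_i(Mx)=O(\Psi_i(x))$ for fixed $M$, so $\Psi_i$ grows at most polynomially.

Put $w_r(t)=(t+1)^r-t^r$, so that $E[\tau^r]=\sum_{t\ge0}w_r(t)P(\tau>t)$. For $x>0$ and integer $n\ge0$ define
$$R_i(x,n)=\sum_{n\le t<e^x}w_r(t)\,P_i(Y_t^i<x),\qquad S_i(x)=R_i(x,0). \tag{4}$$
Our conditions at order $r$ are that, for every $i\in\mathcal H$,
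$$S_i(x)\sim\Psi_i(x)^r\quad\text{as }x\to\infty, \tag{C1}$$
$$R_i(x,n)=o(\Psi_i(x)^r)\quad\text{whenever }x\to\infty\text{ and }n/\Psi_i(x)\to\infty. \tag{C2}$$
They involve only the one-dimensional distributions of the processes $Y^i$.

## III. Lower Bounds on the Optimal Performance

We start from the usual change of measure, applied at a fixed time.

**Lemma 3.1.** *Let $(\tau,d)\in\mathcal C_{\alpha,\beta}$, $i\in\mathcal H$, $x>0$ and $\rho=\alpha_{\max}+me^{x-x_i}$. For all integers $t,n\ge0$,*
$$P_i(Y^i_t<x)\le P_i(\tau>t)+\rho, \tag{5}$$
$$S_i(x)-R_i(x,n)\le E_i[(\tau\wedge n)^r]+n^r\rho, \tag{6}$$
$$R_i(x,n)\le E_i[(\tau^r-n^r)^+]+(e^x+1)^r\rho. \tag{7}$$

*Proof.* The events $\{\tau\le t,d=j\}$ belong to $\mathcal F_t$. Hence, for each $A$,
$$P_A(Z_t^A<x,\ \tau\le t,\ d=1)\le e^x\alpha,\qquad P_0(Z_t^A>-x,\ \tau\le t,\ d=0)\le e^x\beta .$$
A wrong decision has probability at most $\alpha_{\max}$, and $\{Y^0_t<x\}=\bigcup_A\{Z_t^A>-x\}$. This proves (5). Multiplying by $w_r(t)$ and summing over $t<n$ gives (6). Summing over $n\le t<e^x$ gives (7). ∎

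**Theorem 3.1.** *If (C2) holds, then for every $i\in\mathcal H$,*
$$V_{i,r}\ \ge\inf_{(\tau,d)\in\mathcal C_{\alpha,\beta}}E_i[(\tau\wedge e^{x_i})^r]\ \ge\ S_i(x_i-\sqrt{x_i})-o(\Psi_i(x_i)^r).$$

*Proof.* Apply (6) with $x=x_i-\sqrt{x_i}$ and $n=\lceil\rho^{-1/(2r)}\Psi_i(x_i)\rceil$. Since $\rho\to0$, both $n^r\rho$ and $R_i(x,n)$ are $o(\Psi_i(x_i)^r)$. Since $\rho\ge e^{-\sqrt{x_i}}$, we eventually have $n\le e^{x_i}$. ∎

## IV. The Generalized Test with Narrowing Boundaries

Fix $\theta>0$ and let $g(u)=(\log\max(u,1))^2$. Define
$$\tilde\tau=\inf\Big\{t\ge1:\ \hat Z_t\ge\log\frac{2m}{\alpha}-g(\alpha^\theta t)\ \text{ or }\ \hat Z_t\le-\log\frac{2m}{\beta}+g(\beta^\theta t)\Big\}. \tag{8}$$
Put $\tilde d=1$ if the first inequality holds at $\tilde\tau$, and $\tilde d=0$ otherwise. We call this test the N-SLRT. It uses the same statistic as the G-SLRT. Its thresholds are constant up to time $\alpha_{\max}^{-\theta}$, and they eventually meet.

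We will need $\theta>1/r$, so $\theta=2$ serves for all $r\ge1$. Narrowing boundaries were used for other purposes by Anderson [9] and Lai [10].

### A. Error Control

The next lemma says that an LLR is almost monotone under the hypothesis it favors. Its marginal distributions therefore control its paths. The proof is in the Appendix.

**Lemma 4.1.** *For $i\in\mathcal H$, integer $s\ge0$ and $u>0$,*
$$P_i(Y_t^i\le Y_s^i-u\text{ for some }t\ge s)\le me^{-u}. \tag{9}$$
*If $S_i(x)=O(x^p)$ for some $p>0$, then*
$$P_i(Y_t^i\le\log^2t\text{ for some }t\ge n)=O(n^{-r}\log^{2p}n). \tag{10}$$

**Lemma 4.2.** *If $\theta>1/r$ and every $S_i$ grows at most polynomially, then the N-SLRT belongs to $\mathcal C_{\alpha,\beta}$ for all sufficiently small $\alpha_{\max}$.*

*Proof.* Let $\gamma=\alpha$ if $i=0$, and $\gamma=\beta$ otherwise. A wrong decision under $P_i$ requires that $Y_t^i\le-\log(2m/\gamma)+g(\gamma^\theta t)$ for some $t$. By (9) with $s=0$, this happens for some $t\le\gamma^{-\theta}$ with probability at most $\gamma/2$. By (10), it happens for some larger $t$ with probability $O(\gamma^{\theta r}|\log\gamma|^{2p})=o(\gamma)$. ∎

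### B. Necessary and Sufficient Conditions

We first bound the sample size.

**Lemma 4.3.** *If (C2) holds, then for every $\theta>0$ and $i\in\mathcal H$,*
$$E_i[\tilde\tau^r]\le S_i(x_i+\log 2m)+o(\Psi_i(x_i)^r).$$

*Proof.* Put $x=x_i+\log2m$ and $x'=(2\theta+1)x$. On $\{\tilde\tau>t\}$ we have $Y_t^i<x-g(e^{-\theta x_i}t)$. Split $\sum_tw_r(t)P_i(\tilde\tau>t)$ into three ranges.

The terms with $t<e^x$ contribute at most $S_i(x)$.

The terms with $e^x\le t<e^{x'}$ contribute at most $R_i(x',\lceil e^x\rceil)$. By (C2) and (3), this is $o(\Psi_i(x')^r)=o(\Psi_i(x_i)^r)$.

For $t\ge e^{x'}$ we have $x\le\log t$ and $\theta x_i\le\frac12\log t$. Thus $\tilde\tau>t$ implies $Y^i_t<\log t-\frac14\log^2t$. By (9), these terms contribute at most
$$m\sum_{t\ge e^{x'}}w_r(t)\,t\,e^{-(\log^2t)/4}=o(1).\qquad ∎$$

The following theorem is the main result of this section. It makes no assumption on the model beyond those of Section II.

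**Theorem 4.1.** *Let $r>0$, let $\theta>1/r$, and let $(\Psi_i)$ be a scale. The following are equivalent.*

*(a) $V_{i,r}\sim\Psi_i(x_i)^r$ for all $i\in\mathcal H$.*

*(b) Conditions (C1) and (C2) hold.*

*(c) The N-SLRT belongs to $\mathcal C_{\alpha,\beta}$ for small $\alpha_{\max}$, and $E_i[\tilde\tau^r]\sim\Psi_i(x_i)^r\sim V_{i,r}$ for all $i\in\mathcal H$.*

*Proof.* Theorem 3.1 and Lemmas 4.2 and 4.3 show that (b) implies (c), and (c) contains (a). Assume (a).

*Step 1: uniform integrability.* For each $j\in\mathcal H$, choose a test with both levels equal to $e^{-y}/(m+1)$ whose $r$th moment under $P_j$ is $(1+o(1))\Psi_j(y)^r$. Run these tests in parallel and adopt the decision of the first to stop, breaking ties in a fixed order. This gives a test $(\tau_y,d_y)\in\mathcal C_{e^{-y},e^{-y}}$ with $E_j[\tau_y^r]\le(1+o(1))\Psi_j(y)^r$ for all $j$. We claim that
$$E_i[(\tau_y^r-n^r)^+]=o(\Psi_i(y)^r)\quad\text{whenever }y\to\infty\text{ and }n/\Psi_i(y)\to\infty. \tag{11}$$

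Suppose that $i\in\mathcal P$. Truncate the test at time $n$, deciding $0$ on $\{\tau_y>n\}$. The type-I error remains at most $e^{-y}$. The type-II error is at most $e^{-y}+\max_{B\in\mathcal P}P_B(\tau_y>n)$, which tends to zero by Markov's inequality and (3). Hence (a) gives
$$E_i[(\tau_y\wedge n)^r]\ge(1-o(1))\Psi_i(y)^r,$$
and (11) follows by subtraction. For $i=0$, decide $1$ on $\{\tau_y>n\}$. Then the type-II error remains at most $e^{-y}$, the type-I error tends to zero, and the same argument applies.

*Step 2: condition (C2).* Let $x\to\infty$ and $n/\Psi_i(x)\to\infty$. Put $y=(r+2)x$, so that $n/\Psi_i(y)\to\infty$ as well. By (7) and (11),
$$R_i(x,n)\le o(\Psi_i(y)^r)+(e^x+1)^r(m+1)e^{-(r+1)x}=o(\Psi_i(x)^r).$$

*Step 3: condition (C1).* Take $\alpha=\beta$. Theorem 3.1 and (a) give $\limsup_x S_i(x)/\Psi_i(x)^r\le1$. In particular, Lemma 4.2 applies, so $V_{i,r}\le E_i[\tilde\tau^r]$ for small $\alpha$. Lemma 4.3 and (a) now give $\liminf_x S_i(x)/\Psi_i(x)^r\ge1$. ∎

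For the scale $\Psi_i(x)=x/I_i$ and several moments, the criterion takes a more familiar form. Consider the following conditions, required for all $i\in\mathcal H$:
$$Y_t^i/t\to I_i\quad\text{in }P_i\text{-probability}, \tag{W}$$
$$\sum_{2x/I_i\le t<e^x}t^{r-1}P_i(Y_t^i<x)=o(x^r)\quad\text{as }x\to\infty. \tag{T}$$

**Theorem 4.2.** *Let $r>0$, let $\theta>1/r$, and let $I_i$, $i\in\mathcal H$, be positive constants. The following are equivalent.*

*(a) Along $\alpha=\beta\to0$, some family of tests in $\mathcal C_{\alpha,\alpha}$ satisfies (2) for $q=r$ and for one more order $q\in(0,r)$.*

*(b) Conditions (W) and (T) hold.*

*(c) The N-SLRT belongs to $\mathcal C_{\alpha,\beta}$ for small $\alpha_{\max}$ and satisfies (2) for all $q\in(0,r]$.*

*Proof.* Fix $i$ and write $I=I_i$. Under (W), for each small $\varepsilon>0$, the probability $P_i(Y_t^i<x)$ tends to one uniformly in $\varepsilon x\le t\le(1-\varepsilon)x/I$. It tends to zero uniformly in $t\ge(1+\varepsilon)x/I$. Therefore
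$$\sum_{t<2x/I}w_q(t)P_i(Y_t^i<x)\sim(x/I)^q\qquad\text{for every }q>0. \tag{12}$$
Also, (T) at order $r$ implies (T) at every lower order. So (b) gives (C1) and (C2) at every order $q\le r$. Lemma 4.2 at order $r$, with Theorem 3.1 and Lemma 4.3 at order $q$, then proves (c). Clearly (c) implies (a).

Assume (a) and put $\xi=I\tau/|\log\alpha|$. The function
$$\phi(u)=u^r-1-\frac rq(u^q-1),\qquad u\ge0,$$
is nonnegative and is bounded away from zero outside any neighborhood of $1$. Since $E_i[\phi(\xi)]\to0$, we have $\xi\to1$ in probability. Hence
$$E_i[(\xi^r-2^r)^+]=E_i[\xi^r]-E_i[(\xi\wedge2)^r]\to0 .$$
So this family satisfies (11). Steps 2 and 3 above use only equal levels, and they yield (C1) and (C2).

Next apply (5) with $|\log\alpha|=(I-\varepsilon)t$ and $x=(I-2\varepsilon)t$. This gives
$$P_i\big(Y_t^i<(I-2\varepsilon)t\big)\le P_i\big(\xi>I/(I-\varepsilon)\big)+o(1)\to0,$$
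which is the lower half of (W).

Suppose the upper half fails, so that $P_i(Y_t^i\ge(I+2\varepsilon)t)\ge\eta>0$ along a subsequence. Put $x=(I+\varepsilon)t$. By (9), $P_i(Y_s^i<x)\le1-\eta+me^{-\varepsilon t}$ for all $s\ge t$. By the lower half of (W) and by (C2), the terms with $s\ge(1+\delta)x/I$ contribute $o(x^r)$ to $S_i(x)$ for each $\delta>0$. Thus, along the subsequence,
$$S_i(x)\le(x/I)^r-\eta\big[(x/I)^r-t^r\big]+o(x^r),$$
which contradicts (C1). So (W) holds. Finally, (T) follows by subtracting (12) from (C1). ∎

### C. Asymptotic Optimality with Constant Thresholds

We return to the two tests of [1]. Put
$$T_x^A=\inf\{t:\hat Z_t\ge x\}\quad(A\in\mathcal P),\qquad T_x^0=\inf\{t:\hat Z_t\le-x\}.$$
With constant thresholds, the times that are cut off in (4) must also be negligible:
$$\sum_{t\ge e^x}w_r(t)P_i(T_x^i>t)=o(\Psi_i(x)^r)\qquad\text{for all }i\in\mathcal H. \tag{C3}$$

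**Theorem 4.3.** *Let $\tau$ be the stopping time of the G-SLRT or of the M-SLRT.*

*(a) For any scale, $E_i[\tau^r]\sim\Psi_i(x_i)^r\sim V_{i,r}$ holds for all $i$ if and only if (C1), (C2) and (C3) hold.*

*(b) If (W) holds and (T) holds at order $r$, then $\tau$ satisfies (2) for every $q\in(0,r)$.*

*Proof.* (a) Since $\hat Z_t-c\le\bar Z_t\le\hat Z_t$, both tests satisfy
$$\min_{j\in\mathcal H}T^j_{x_j}\le\tau\le\min_{j\in\mathcal H}T^j_{x_j+c}. \tag{13}$$
Moreover, $\{T_x^i>t\}\subset\{Y_t^i<x\}$. So (C3) gives $E_i[\tau^r]\le S_i(x_i+c)+o(\Psi_i(x_i)^r)$. Sufficiency follows from (C1) and Theorem 3.1.

Conversely, Theorem 4.1 gives (C1) and (C2). Fix a large value $x_i=x$ and let the other error level tend to zero. The left side of (13) then increases to $T_x^i$. By monotone convergence,
$$E_i[(T_x^i)^r]\le(1+o(1))\Psi_i(x)^r\qquad(x\to\infty).$$
The right side of (13) with $\alpha=\beta=e^{c-x}$, together with Theorem 3.1, gives
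$$\sum_{t<e^x}w_r(t)P_i(T_x^i>t)\ge E_i[(\tau\wedge e^{x-c})^r]\ge(1-o(1))\Psi_i(x)^r .$$
Subtracting proves (C3).

(b) As shown in the proof of Theorem 4.2, (C1) and (C2) hold at all orders up to $r$. For $x\ge1$ and $t\ge e^x$, (10) gives
$$P_i(T_x^i>t)\le P_i(Y^i_t\le\log^2t)=O(t^{-r}\log^{2r}t).$$
Hence (C3) holds at each order $q<r$, and part (a) applies. ∎

**Remark 4.1.** By Theorems 4.2 and 4.3, the G-SLRT and the M-SLRT satisfy (2) for all $q>0$ as soon as any test does. At the endpoint $q=r$ they can fail while the N-SLRT is optimal; see Section VI-A.

### D. Local Conditions and Independent Increments

The conditions can be checked channel by channel. Indeed, for $x>0$,
$$P_A(Y_t^A<x)\le\sum_{k\in A}P_1^k(Z_t^k<x),\qquad P_0(Y_t^0<x)\le\sum_{k=1}^KP_0^k(-Z_t^k<x). \tag{14}$$
For independent increments we use the following lemma, proved in the Appendix.

**Lemma 4.4.** *Let $Y$ be $Z^k$ under $P_1^k$, or $-Z^k$ under $P_0^k$. Suppose that $Y$ has independent increments and that $Y_t/t\to I>0$ in probability. Then for every $p>0$ there is $C_p$ such that $P(Y_t<x)\le C_p(x/t)^p$ for all $x\ge2$ and $t\ge1$.*

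**Theorem 4.4.** *Suppose that, for every $k$, $Z_t^k/t$ converges in probability to $I_1^k>0$ under $P_1^k$ and to $-I_0^k<0$ under $P_0^k$. Define $I_i$ as in Section II. Fix one $\delta>0$ and put*
$$\Sigma_n=\sum_{k=1}^K\sum_{t=1}^nt^{r-1}\big[P_1^k(Z_t^k<\delta t)+P_0^k(-Z_t^k<\delta t)\big].$$

*(a) If $\Sigma_n=o(\log^rn)$, then (W) and (T) hold.*

*(b) If $\Sigma_n$ is bounded, then the G-SLRT and the M-SLRT satisfy (2) for all $q\in(0,r]$.*

*(c) If every $Z^k$ has independent increments under both laws, then both tests satisfy (2) for all $q>0$.*

*Proof.* Condition (W) is immediate. It implies that, for fixed $M$, the terms with $t<Mx$ contribute $o(x^r)$ to the sum in (T). By (14), the terms with $t\ge x/\delta$ contribute at most $\Sigma_{\lceil e^x\rceil}$. This proves (a).

In case (b), the sum in (C3) is at most a constant times the tail of a convergent series. So Theorem 4.3 applies.

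In case (c), fix any $r>0$. Lemma 4.4 with $p=r+1$ and (14) give
$$\sum_{t\ge n}w_r(t)P_i(Y_t^i<x)=O(x^{r+1}/n).$$
Taking $n=\lceil Mx\rceil$ and letting $M\to\infty$ proves (T). Taking $n=\lceil e^x\rceil$ proves (C3). ∎

**Remark 4.2.** Part (b) contains the theorem of [1] quoted in Section II. Part (c) is stated in [1, Theorem IV.3] under the strong law. In the 2016 preprint it rests on a renewal lemma whose proof ends with a geometric tail bound of ratio $\max_k\sup_tE[\exp\{\lambda(\xi_t^k)^-\}]$. That ratio is at least one. Our argument does not use that lemma.

## V. A Cumulative Likelihood Ratio Test for Arbitrary Models

Theorem 4.1 concerns models in which $V_{i,r}$ is asymptotically a regular function of one error level. We now drop this restriction. We assume only that $P_0\perp P_A$ on $\mathcal F_\infty$ for all $A\in\mathcal P$. Without this, no terminating test has arbitrarily small errors. With it, fixed-sample tests exist at all levels, so every $V_{i,q}$ is finite.

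The construction adapts an idea of Ma and Tzamos [8]. They minimize $E[\tau+X_\tau]$ within a factor of two, for a nonnegative supermartingale $X$, by stopping when $\sum_s1/X_s$ reaches one. We use one such sum for each decision. We then calibrate the weights so that the guarantee holds separately for each hypothesis and each moment.

### A. Definition and Error Control

Fix a finite set of orders $\mathcal Q\subset(0,r]$, for example $\{1,\dots,r\}$. For positive weights $v=(v_{i,q})$ put
$$G_s=\sum_{i\in\mathcal H}\sum_{q\in\mathcal Q}\frac{w_q(s)\Lambda_s^i}{v_{i,q}},\qquad D_s=\sum_{A\in\mathcal P}\Lambda_s^A,\qquad h=2^r(m+1)|\mathcal Q|.$$
Define
$$\tau_v=\inf\Big\{t\ge1:\ \sum_{s=1}^tG_s\ge\frac h\alpha\ \text{ or }\ \sum_{s=1}^t\frac{G_s}{D_s}\ge\frac h\beta\Big\}. \tag{15}$$
Put $d_v=1$ if the first inequality holds at $\tau_v$, and $d_v=0$ otherwise. The analysis rests on the following identities, valid for every $F\in\mathcal F_s$:
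$$\sum_{i,q}\frac{w_q(s)}{v_{i,q}}P_i(F)=E_0[G_s;F]=\sum_{A\in\mathcal P}E_A[G_s/D_s;F]. \tag{16}$$

**Lemma 5.1.** *If $E_i[\tau_v^q]\le v_{i,q}$ for all $i$ and $q$, then $(\tau_v,d_v)\in\mathcal C_{\alpha,\beta}$.*

*Proof.* Sum (16) over $s\ge1$ with $F=\{s\le\tau_v\}$. Since $(\tau_v+1)^q\le2^r\tau_v^q$,
$$E_0\Big[\sum_{s=1}^{\tau_v}G_s\Big]=\sum_AE_A\Big[\sum_{s=1}^{\tau_v}\frac{G_s}{D_s}\Big]=\sum_{i,q}\frac{E_i[(\tau_v+1)^q]-1}{v_{i,q}}\le h .$$
Markov's inequality now bounds both error probabilities. ∎

We choose the weights by doubling. Start with all $v_{i,q}=1$. As long as $E_i[\tau_v^q]>v_{i,q}$ for some pair $(i,q)$, double one such weight. We call the test $(\tau^*,d^*)$ obtained at the end the C-SLRT. Its calibration uses only moments of the stopping times (15), and it does not require the values $V_{i,q}$.

### B. Asymptotic Optimality

**Lemma 5.2.** *For all weights $v$, all $\kappa\in(0,1)$, $i\in\mathcal H$ and $q\in\mathcal Q$,*
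$$E_i[\tau_v^q]\le V_{i,q}(\kappa\alpha,\kappa\beta)+(m+1)h\kappa\,v_{i,q}. \tag{17}$$

*Proof.* Let $(\sigma,d)\in\mathcal C_{\kappa\alpha,\kappa\beta}$. Pathwise,
$$\tau_v^q\le\sigma^q+\sum_{s\ge1}w_q(s)\mathbf 1\{\sigma\le s<\tau_v\}.$$
The events $\{\sigma\le s<\tau_v,\ d=j\}$ belong to $\mathcal F_s$. Apply the first identity in (16) for $j=1$, and both identities for $j=0$. This gives
$$\sum_{s\ge1}\frac{w_q(s)}{v_{i,q}}P_i(\sigma\le s<\tau_v)\le E_0\Big[\sum_{1\le s<\tau_v}G_s;\,d=1\Big]+\sum_AE_A\Big[\sum_{1\le s<\tau_v}\frac{G_s}{D_s};\,d=0\Big].$$
By (15), the inner sums are at most $h/\alpha$ and $h/\beta$, respectively. So the right side is at most $h\kappa+mh\kappa$. Taking the infimum over $(\sigma,d)$ proves (17). ∎

**Theorem 5.1.** *Let $L=2^{r+1}(m+1)^2|\mathcal Q|$. For all $\alpha,\beta\in(0,1)$, the doubling ends after finitely many steps, the C-SLRT belongs to $\mathcal C_{\alpha,\beta}$, and*
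$$E_i[(\tau^*)^q]\le\frac{V_{i,q}(\kappa\alpha,\kappa\beta)}{1-L\kappa}\qquad\text{for all }i\in\mathcal H,\ q\in\mathcal Q,\ 0<\kappa<1/L. \tag{18}$$
*In particular, $E_i[(\tau^*)^q]\sim V_{i,q}(\alpha,\beta)$ for all $i\in\mathcal H$ and $q\in\mathcal Q$, provided that*
$$V_{i,q}(\alpha/2,\beta/2)\sim V_{i,q}(\alpha,\beta)\qquad\text{for all }i\in\mathcal H,\ q\in\mathcal Q. \tag{19}$$

*Proof.* Note that $L=2(m+1)h$. By (17) with $\kappa=1/L$, a weight can be doubled only while $v_{i,q}<2V_{i,q}(\alpha/L,\beta/L)$. So the doubling ends, and Lemma 5.1 applies to the final weights.

Increasing a weight decreases every $G_s$, so $\tau_v$ never decreases during the calibration. If a weight was doubled, then just before its last doubling the corresponding moment exceeded half of its final value. If it was never doubled, it equals $1$. In both cases the final weight satisfies $v_{i,q}\le2E_i[(\tau^*)^q]$. Substituting this into (17) proves (18).

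Iterating (19) gives $V_{i,q}(\kappa\alpha,\kappa\beta)\sim V_{i,q}(\alpha,\beta)$ for each fixed $\kappa$. Now let $\alpha_{\max}\to0$ and then $\kappa\to0$ in (18). ∎

**Remark 5.1.** Condition (19) follows from the *conclusion* (2), and more generally from Theorem 4.1(a) at the orders in $\mathcal Q$. It is also necessary for the optimality of any family whose errors stay below $\lambda\alpha$ and $\lambda\beta$ for a fixed $\lambda<1$. Indeed, such a family forces $V_{i,q}(\lambda\alpha,\lambda\beta)\sim V_{i,q}(\alpha,\beta)$.

Under (19), the mere existence of an optimal test follows by combining individually optimal tests, as in Step 1 of Theorem 4.1. The content of Theorem 5.1 is that the explicit rule (15) suffices.

**Remark 5.2.** Suppose only that $\log V_{i,q}(\alpha,\alpha)=o(|\log\alpha|)$ for all $i$ and $q$. Along $\alpha=\beta=2^{-j}$, the increments of $\log V_{i,q}$ are nonnegative and have Cesàro limit zero. By (18) with $\kappa=2^{-l}$ and $l\to\infty$, the same is true of $\log(E_i[(\tau^*)^q]/V_{i,q})$. So the C-SLRT is asymptotically optimal along a set of indices $j$ of density one.

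## VI. Examples

### A. Signals with Random Onset Times

Let $\mathcal P$ consist of all singletons. Let $N_1,\dots,N_K$ be independent copies of a positive integer random variable $N$. They have the same law under all hypotheses and are observed at time $1$. Given these variables, channel $k$ produces independent normal observations with unit variance. Their mean is $\sqrt2$ if the channel is affected and $t>N_k$, and it is zero otherwise.

Thus $Z_t^k=0$ for $t\le N_k$. Afterwards $Z^k$ is a Gaussian random walk with drift $\pm1$ and step variance $2$. The strong law holds with $I_i=1$, whatever the law of $N$.

**Proposition 6.1.**

*(a) Condition (T) holds if and only if $E[(N\wedge n)^r]=o(\log^rn)$. If $E[N^r]=\infty$, then (1) fails, and the G-SLRT and the M-SLRT have $E_0[\tau^r]=\infty$ at all levels.*

*(b) If $K=1$ and $P(N>t)=1/t$ for integers $t\ge1$, then $V_{i,1}\sim x_i+|\log\alpha_{\max}|$.*

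*(c) Let $K=2$ and $P(N>t)=t^{-\gamma}$ for integers $t\ge1$, where $0<\gamma<r$. Then every family of tests in $\mathcal C_{\alpha,\alpha}$ satisfies*
$$\liminf_{\alpha\to0}\ \max_{k=1,2}\frac{E_{\{k\}}[\tau^r]}{V_{\{k\},r}(\alpha,\alpha)}\ge\Big(\frac43\Big)^{r/\gamma-1}>1 .$$

The proof is in the Appendix.

In part (a), take first $P(N>t)\asymp t^{-r}/\log t$. Then the N-SLRT satisfies (2) for all $q\le r$, while both classical tests have an infinite $r$th moment. Next take $P(N>t)\asymp t^{-r}\log^{r-1}t$. Then $\Sigma_n=O(\log^rn)$ for $\delta=1/4$, but (T) fails. So the rate in Theorem 4.4(a) is sharp.

In part (b), the optimal performance depends on both levels, so Theorem 4.1(a) fails for every scale. Nevertheless (19) holds for $\mathcal Q=\{1\}$, and the C-SLRT is asymptotically optimal.

Part (c) shows that no test at all need be asymptotically optimal under the strong law alone. In particular, (19) cannot simply be deleted from Theorem 5.1, whatever test is used.

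### B. An Autoregression with a Unit Root

Let $X_t^k=\varrho X_{t-1}^k+\xi_t^k$, with $X_0^k=0$ and independent standard normal innovations. Suppose that $\varrho=0$ under noise and $\varrho=1$ under signal, and let $\mathcal P$ be arbitrary. The stable case $|\varrho|<1$ is treated in [1].

Here, under $P_A$, the ratio $Z_t^A/t^2$ converges in law to
$$J_A=\frac12\int_0^1\|W(u)\|^2\,du,$$
where $W$ is a standard Brownian motion of dimension $|A|$. So no normalization of the LLR has a positive constant limit, and the theorems of [1]–[4] do not apply.

The Appendix verifies (C1)–(C3) for every $r>0$. Hence the G-SLRT and the M-SLRT asymptotically minimize all moments, and
$$V_{0,r}\sim\Big(\frac{2|\log\beta|}{\min_{A}|A|}\Big)^r,\qquad V_{A,r}\sim\frac{2\,|\log\alpha|^{r/2}}{\Gamma(r/2)}\int_0^\infty\frac{u^{r-1}\,du}{(\cosh u)^{|A|/2}}. \tag{20}$$

## VII. Conclusion and Remarks

We have identified the models in which the first-order formulas for multichannel detection are valid, and those in which constant thresholds attain them. Outside this class, the C-SLRT remains optimal under (19), and it always satisfies (18).

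The results are of first order and concern finitely many alternatives. We have not characterized all models in which some asymptotically optimal test exists. Condition (19) is sufficient for this, but we proved it necessary only in the sense of Remark 5.1.

The error control of the N-SLRT holds only below a level that depends on the model. This cannot be avoided by a rule that sees the model only through the observed LLRs. To see this, take $K=1$ and $E[N^r]=\infty$ in Section VI-A. A rule of this kind with a finite $r$th moment must stop at some time $n$ on the path $Z\equiv0$. In the model with $N\equiv n$, it then errs with probability one under one of the hypotheses. The C-SLRT is valid at all levels because its weights are calibrated to the model.

## Appendix

### A. Proofs

*Proof of Lemma 4.1.* For $t\ge s$, the process $\exp\{Z_s^A-Z_t^A\}$ is a mean-one martingale under $P_A$. Its reciprocal is a mean-one martingale under $P_0$. Also, $\hat Z_t\ge\hat Z_s+u$ implies that $Z_t^A-Z_s^A\ge u$ for some $A$. Ville's maximal inequality now gives (9).

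For $n\ge2$ put $u=\log^2(2n)$, so that $n\le e^{2u}$. Since $\sum_{s<n}w_r(s)=n^r$, there is an $s<n$ with $P_i(Y_s^i<2u)\le S_i(2u)n^{-r}$. By (9),
$$P_i(Y_t^i\le\log^2t\text{ for some }n\le t\le2n)\le S_i(2u)n^{-r}+me^{-u}=O(n^{-r}\log^{2p}n).$$
Summing this bound over $n,2n,4n,\dots$ proves (10). ∎

*Proof of Lemma 4.4.* By Jensen's inequality, $E[e^{-\lambda(Y_t-Y_s)}]\le1$ for $s\le t$ and $0\le\lambda\le1$. Put $\Delta_j=Y_{2^{j+1}}-Y_{2^j}$. Then $\Delta_j/2^j\to I$ in probability. For $x\ge2$, the Cauchy–Schwarz inequality gives
$$E[e^{-\Delta_j/x}]\le e^{-I2^{j-1}/x}+P(\Delta_j<I2^{j-1})^{1/2}.$$
Choose $M\ge1$ so that the right side is at most $2^{-p}$ whenever $x\ge2$ and $2^j\ge Mx$. At least $\log_2(t/(Mx))-2$ of these indices $j$ satisfy $2^{j+1}\le t$. By independence, $E[e^{-Y_t/x}]$ factors over the corresponding blocks and the remaining time intervals. Each remaining factor is at most one. Hence
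$$P(Y_t<x)\le e\,E[e^{-Y_t/x}]\le e\,(4Mx/t)^p.\qquad ∎$$

*Proof of Proposition 6.1.* (a) For $\delta=1/4$, each probability in $\Sigma_n$ is at most $P(N>t/2)+e^{-t/64}$. So the stated condition implies (T) by Theorem 4.4(a). Conversely, $P_{\{k\}}(Z_t^k<x)\ge P(N>t)$, and $\sum_{t<2x}w_r(t)P(N>t)=o(x^r)$. Thus (T) implies that $E[(N\wedge e^x)^r]=o(x^r)$.

If $E[N^r]=\infty$, then (1) fails because $Z^k_t=0$ for $t\le N_k$. For $t\le N_1$ we have $\hat Z_t\ge0$ and $\bar Z_t\ge-c$, so neither test has reached its lower threshold. Apply Ville's inequality under $P_0$, conditionally on $N_1,\dots,N_K$. It shows that the upper threshold is never reached, with conditional probability at least $1-\alpha$. Hence $E_0[\tau^r]\ge(1-\alpha)E[N^r]$.

(b) For a test in $\mathcal C_{\alpha,\beta}$, inequality (5) with $x=x_i-\sqrt{x_i}$ and condition (W) give
$$\sum_{t<x_i}P_i(\tau>t)\ge(1-o(1))x_i,$$
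uniformly over the class. The two measures agree on $\mathcal F_t$-measurable subsets of $\{N>t\}$. Therefore $P_i(\tau>t)\ge1/t-\alpha-\beta$. Summing over $x_i\le t\le1/\alpha_{\max}$ adds at least $|\log\alpha_{\max}|-\log x_i-O(1)$. This proves the lower bound.

For the upper bound, let $n=\lceil2/\alpha_{\max}\rceil$. If $N>n$, stop at time $1$ and make the decision whose error has the larger permitted level. Otherwise run the G-SLRT at levels $\alpha/2$ and $\beta/2$. This test belongs to $\mathcal C_{\alpha,\beta}$. Its expected sample size is at most $1+E[N;N\le n]+(1+o(1))x_i$, and $E[N;N\le n]=\log n+O(1)$.

(c) Put $f(p)=\frac{\gamma}{r-\gamma}p^{1-r/\gamma}$. If $P(N>n)\sim p\to0$, then
$$E[N^r;N\le n]\sim f(p),\qquad E[(N\wedge n)^r]\sim f(p)+pn^r,\qquad pn^r=O(f(p)).$$

We first bound the optimal performance from above. Fix $\eta\in(0,1)$ and choose $n_1>n_2$ with
$$P(N>n_1)\sim(1-\eta)\alpha,\qquad P(N>n_2)\sim2(1-\eta)\alpha .$$
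At time $1$, decide $1$ if $N_1>n_1$, and decide $0$ if $n_2<N_1\le n_1$. Otherwise run the G-SLRT with both levels equal to $\eta\alpha/2$. This test belongs to $\mathcal C_{\alpha,\alpha}$ for small $\alpha$.

Under $P_{\{1\}}$ and on $\{N_1\le n_2\}$, it stops by time $N_1+T$. Here $T$ is a first passage time of a Gaussian random walk, and $E[T^r]=O(|\log\alpha|^r)=o(f(\alpha))$. Use $(N_1+T)^r\le(1+\eta)N_1^r+C_\eta T^r$ and let $\eta\to0$. By symmetry,
$$V_{\{k\},r}(\alpha,\alpha)\le(1+o(1))f(2\alpha),\qquad k=1,2.$$

Now take any test in $\mathcal C_{\alpha,\alpha}$. Choose $n$ and $n'$ with $P(N>n)\sim3\alpha/2$ and $P(N>n')\sim\alpha^{2/3}$, so that $n'=o(n)$. Put $F_k=\{\tau\le N_k\}$ and $B_k=\{N_k>n'\}$. On $F_k$ we have $\Lambda_\tau^{\{k\}}=1$. Hence $P_{\{k\}}(F_k)\le2\alpha$, and
$$\sum_{k=1}^2P_{\{k\}}(F_k\cap B_k)\le2\alpha+\sum_{k=1}^2P_0(B_k,\,d=1)\le3\alpha+P_0(B_1\cap B_2)=(3+o(1))\alpha .$$
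Pathwise,
$$\tau^r\ge(N_k\wedge n)^r-n^r\mathbf 1_{F_k\cap B_k}-(n')^r\mathbf 1_{F_k}.$$
Taking expectations and averaging over $k$ gives
$$\frac12\sum_{k=1}^2E_{\{k\}}[\tau^r]\ge E[(N\wedge n)^r]-\Big(\frac32+o(1)\Big)\alpha n^r\sim f(3\alpha/2).$$
Since $f(3\alpha/2)/f(2\alpha)=(4/3)^{r/\gamma-1}$, the proof is complete. ∎

### B. Details on the Unit-Root Model

Fix a channel and omit its index. Let $Y=Z$ under signal and $Y=-Z$ under noise. In both cases
$$Y_t=M_t+\tfrac12U_t,\qquad M_t=\sum_{s\le t}X_{s-1}\xi_s,\qquad U_t=\sum_{s<t}X_s^2 .$$
The process $\exp\{-2\lambda M_t-2\lambda^2U_t\}$ has mean one. For $\lambda=1/x\le1/4$, the Markov and Cauchy–Schwarz inequalities give
$$P(Y_t<x)\le e\,E\big[e^{(2\lambda^2-\lambda)U_t}\big]^{1/2}\le e\,E\big[e^{-U_t/(2x)}\big]^{1/2}. \tag{21}$$
Below, $a$ and $C$ denote positive constants.

Under noise, $U_t$ is chi-squared with $t-1$ degrees of freedom. So the bound (21) is at most $Ce^{-at/x}$. Also, $Y_t/t\to1/2$ in probability.

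Under signal, $X$ is a Gaussian random walk. Divide $U_t$ into blocks of length $\ell=\lceil\sqrt x\,\rceil$. For a centered Gaussian vector $\zeta$ and $b>0$, completing the square shows that $E[e^{-b\|z+\zeta\|^2}]$ is largest at $z=0$. Conditionally on the past, each block therefore contributes a factor of at most
$$E\Big[\exp\Big\{-\frac1{2x}\sum_{s\le\ell}X_s^2\Big\}\Big].$$
By Donsker's theorem, this factor converges to a number less than one as $x\to\infty$. So (21) is at most $Ce^{-at/\sqrt x}$ for large $x$. Donsker's theorem and $E[M_t^2]=O(t^2)$ also show that $Z_t^A/t^2$ converges in law to $J_A$.

By (14), these tail bounds give (C2) and (C3) for $\Psi_0(x)\asymp x$ and $\Psi_A(x)\asymp\sqrt x$. By dominated convergence they also give (C1), in the form
$$\frac{S_0(x)}{x^r}\to\Big(\frac2{\min_A|A|}\Big)^r,\qquad \frac{S_A(x)}{x^{r/2}}\to\int_0^\infty ru^{r-1}P(u^2J_A<1)\,du=E[J_A^{-r/2}].$$
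Finally, (20) follows from the Cameron–Martin formula $E[e^{-\lambda J_A}]=(\cosh\sqrt\lambda)^{-|A|/2}$ and the identity
$$E[J_A^{-r/2}]=\frac1{\Gamma(r/2)}\int_0^\infty\lambda^{r/2-1}E[e^{-\lambda J_A}]\,d\lambda .$$
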